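\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\nu^\alpha}}

\begin{document}
\title[Indefinite fractional problem without a sign condition]{Indefinite fractional elliptic problem and Liouville theorems without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extension problem for $(-\Delta)^{\alpha/2}u=x_1|u|^p$, with $0<\alpha<2$ and $p>0$, for solutions that may change sign and be unbounded. We prove that a solution vanishes identically if its negative part is $o(|X|^{1+\alpha})$ at infinity, and that this rate is optimal. As an application, we obtain an a priori bound in a bounded domain for solutions of any sign. For the Laplacian and $p>1$, the Liouville theorem holds with no assumption on the solution.
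\end{abstract}
\maketitle

\section{Introduction}

Our starting point is the indefinite fractional problem
\begin{equation}\label{frac}
\left\{\begin{array}{rll}
(-\Delta)^{\alpha/2}u=&a(x)g(u)\quad&\mbox{in }\Omega,\\
u=&0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $0<\alpha<2$ and $\Omega\subset\R^n$, $n>\alpha$, is smooth and bounded. No sign is imposed on $u$. The weight $a\in C^1(\bar\Omega)$ may change sign. We assume that $\Gamma=\{a=0\}$ lies in $\Omega$, that $\nabla a\ne0$ on $\Gamma$, and that $g$ is continuous with
\[
\lim_{|t|\to\infty}\frac{g(t)}{|t|^p}=1 .
\]

In $\R^n$, the operator $(-\Delta)^{\alpha/2}$ is the Fourier multiplier $|\xi|^\alpha$. Caffarelli and Silvestre \cite{CS} showed that, up to a positive constant, it sends $u$ to
\[
\dn{w}:=-\lim_{y\to0^+}y^{1-\alpha}\frac{\partial w}{\partial y},
\]
where $w(x,y)$ is the Poisson extension of $u$ for the equation $\operatorname{div}(y^{1-\alpha}\nabla w)=0$ in $\R^{n+1}_+$. In \eqref{frac} we use the spectral power of the Dirichlet Laplacian. It has the same description in $\Omega\times(0,\infty)$, with $w=0$ on the lateral boundary \cite{BCDS}. Blowing up \eqref{frac} near $\Gamma$ leads to
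\begin{equation}\label{mai}
\left\{\begin{array}{rll}
-\operatorname{div}(y^{1-\alpha}\nabla w)=&0&\mbox{in }\R^{n+1}_+,\medskip\\
\displaystyle\dn{w}=&x_1|w|^p\quad&\mbox{on }\partial\R^{n+1}_+ .
\end{array}\right.
\end{equation}
By a solution of \eqref{mai} we mean a weak solution in $H^1_{loc}(y^{1-\alpha},\overline{\R^{n+1}_+})$ that is bounded on bounded sets.

For the local equation $-\Delta u=x_1u^p$, Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} excluded positive solutions when $1<p<\frac{n+2}{n-1}$. Lin \cite{Lin} treated the Sobolev exponent. Du and Li \cite{DL} and Pol\'a\v cik and Quittner \cite{PQ} excluded bounded positive solutions for all $p>1$. Chen and Li \cite{CL,CL1} obtained a priori bounds near the zero set of the weight by a local moving plane argument.

Chen and Zhu \cite{CZ} proved that \eqref{mai} has no positive bounded solution when $1\le\alpha<2$ and $p>1$. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and Chen, Li and Zhu \cite{CLZ} reached all $0<\alpha<2$ for the nonlocal equation, with more general monotone weights and nonlinearities. There are versions for parabolic and master equations \cite{CWW,CG}, for mixed local and nonlocal operators \cite{WW}, and for polyharmonic operators \cite{WXY}. These Liouville theorems all concern nonnegative solutions, and those for nonlocal operators also assume boundedness.

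We replace both hypotheses by a single one-sided growth condition, and we find the exact rate. Write $X=(x,y)$ and $w_\pm=\max\{\pm w,0\}$.

\begin{theorem}\label{th1}
Let $n\ge1$, $0<\alpha<2$ and $p>0$. If $w$ is a solution of \eqref{mai} and
\begin{equation}\label{grow}
w_-(X)=o(|X|^{1+\alpha})\quad\mbox{as }|X|\to\infty,
\end{equation}
then $w\equiv0$.
\end{theorem}

The rate is optimal for every $n$, $\alpha$ and $p$, since
\[
w=t-\frac{t^p}{\alpha}\,x_1y^\alpha
\]
solves \eqref{mai} for each $t>0$. Thus \eqref{grow} cannot be relaxed to $w_-\le\varepsilon|X|^{1+\alpha}$ for large $|X|$, however small $\varepsilon$ is, even when the trace of $w$ is positive and bounded. The problem is invariant under
\begin{equation}\label{sym}
w(x_1,x',y)\longmapsto-w(-x_1,x',y),
\end{equation}
so $w_-$ may be replaced by $w_+$ in \eqref{grow}.

For the nonlocal equation, only the integrability that defines the operator is needed.

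\begin{corollary}\label{cor}
Let $0<\alpha<2$ and $p>0$. Suppose that $u\in L^\infty_{loc}(\R^n)$ satisfies $\int|u|(1+|x|)^{-n-\alpha}dx<\infty$ and
\[
(-\Delta)^{\alpha/2}u=x_1|u|^p\quad\mbox{in }\mathcal D'(\R^n).
\]
Then $u\equiv0$.
\end{corollary}

Theorem \ref{th1} also removes positivity from the a priori estimate of \cite{CZ}.

\begin{theorem}\label{th2}
Let $1\le\alpha<2$ and $1<p<\frac{n+\alpha}{n-\alpha}$. There is a constant $C$ such that every bounded weak solution of \eqref{frac}, whatever its sign, satisfies $\|u\|_\infty\le C$.
\end{theorem}

For the Laplacian, the growth condition disappears as well.

\begin{theorem}\label{th3}
Let $n\ge1$ and $p>1$. The only solution $u\in C^2(\R^n)$ of $-\Delta u=x_1|u|^p$ is $u\equiv0$.
\end{theorem}

Here $p>1$ is necessary, since for $0<p\le1$ the solutions of $-u''=x|u|^p$ are global. Nor can $|u|^p$ be replaced by the odd power. Indeed, $0$ and $1$ are sub- and supersolutions of $-u''=x|u|^{p-1}u$ on $x<0$, so there is a bounded solution there with $u(0)=1$. Its continuation is bounded, because $\frac{(u')^2}{2x}+\frac{|u|^{p+1}}{p+1}$ is nonincreasing for $x>0$.

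Let us describe the difficulty. For a positive solution, the half space $\{x_1<0\}$ is a region of absorption, where $u$ is controlled and the moving planes can start. Without a sign, \eqref{sym} shows that negative peaks may form there, just as positive peaks may form in $\{x_1>0\}$. Peaks of both signs may approach $\{x_1=0\}$ at infinity, so neither side is under control. We first prove that the odd part of the solution has a sign, which yields universal integral bounds. We then rescale at a point where the peaks are nearly closest to the hyperplane. Finally we move a large sphere across the hyperplane. The negative sources outside the sphere destroy the usual comparison inequality. We show that it survives with a small additive error, which the strict monotonicity of $x_1$ absorbs.

Several ingredients come from earlier work. Bending the moving plane near the zero set of the weight goes back to \cite{CL,CL1,Lin}, and the integral form of the method to \cite{CLO,Li}. For bounded nonnegative solutions, the sign of the odd part is part of the first step in \cite{CZ}, and it is exploited in \cite{WXY}. Our choice of the rescaling point is a variant of the doubling argument in \cite{PQS}.

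Section 2 contains the proofs of Theorem \ref{th1} and Corollary \ref{cor}. Theorem \ref{th2} is proved in Section 3, and Theorem \ref{th3} in Section 4.

\section{Liouville theorem for the fractional indefinite problem}

We identify $x$ with $(x,0)$ and set
\[
\bar X=(-x_1,x',y),\qquad \Pi=\{x\in\R^n:x_1=0\},\qquad L_\alpha=\Delta+\frac{1-\alpha}{y}\partial_y .
\]
Balls in $\R^n$ are denoted by $B_r(z)$, balls in $\R^{n+1}$ by $\BB_r(z)$, and their upper halves by $\BB_r^+(z)$. The center is omitted when it is $0$. For a solution $w$ we put $u=w(\cdot,0)$ and $f=x_1|u|^p$. Unless stated otherwise, the positive constants $c,C$ depend only on $n,\alpha,p$.

Define
\[
\TT(w;r)=r^{-n-1-\alpha}\int_{B_r}|w(x,0)|\,dx+r^{-n-3-\alpha}\int_{\BB_r^+}y|w|\,dX .
\]
We shall prove Theorem \ref{th1} under the following consequence of \eqref{grow}:
\begin{equation}\label{hyp}
\TT(w_-;r)\to0\quad\mbox{as }r\to\infty .
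\end{equation}
Both \eqref{mai} and \eqref{hyp} are preserved when we add variables on which $w$ does not depend. So we assume $n\ge3$.

We use three standard facts.

\smallskip
(a) \emph{Maximum principle.} Let $W$ be a continuous $H^1(y^{1-\alpha})$ solution of $L_\alpha W=0$ in a half ball or a quarter ball. Suppose that $W\ge0$ on the boundary in $\{y>0\}$, and that $\partial W/\partial\nu^\alpha\ge0$ on $\{y=0,\ W<0\}$. Then $W\ge0$, as one sees by testing with $W_-$.

(b) \emph{Local estimates} \cite{FKS,HKM}. Solutions of $\operatorname{div}(|y|^{1-\alpha}\nabla h)=0$ in $\BB_r$ are locally H\"older continuous. On a smaller concentric ball, a nonnegative subsolution $Z$ is bounded by a constant times its weighted $L^\gamma$ mean, for any $\gamma>0$. Taking $2\gamma<2-\alpha$ and using H\"older's inequality gives the first estimate below. The second follows by taking difference quotients in $x$:
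\begin{equation}\label{loc}
\sup_{\BB_{3r/4}}Z\le Cr^{-n-2}\int_{\BB_r}|y|Z,\qquad
\sup_{\BB_{3r/4}}|\nabla_xh|\le Cr^{-n-3}\int_{\BB_r}|y||h| .
\end{equation}

(c) \emph{Potentials} \cite{CS}. Let $\Phi(X)=c_{n,\alpha}|X|^{\alpha-n}$ be the Neumann fundamental solution. For $\rho\in L^1\cap L^\infty(\R^n)$, the function
\[
I\rho(X)=\int_{\R^n}\Phi(X-z)\rho(z)\,dz
\]
is a continuous weak solution of $L_\alpha I\rho=0$ with Neumann data $\rho$. The Poisson kernel is $P(X)=c'_{n,\alpha}y^\alpha|X|^{-n-\alpha}$, with $\int P(x,y)\,dx=1$.

\smallskip
By (b), applied to the even extension, $w-I(f\chi_{B_r})$ is continuous and smooth in $x$ in $\BB_r^+\cup B_r$. Hence $w$ is continuous. If $p>1$, iterating the H\"older estimates for Riesz potentials \cite{S} gives $u\in C^1(\R^n)$.

Our barriers are built from
\[
b_N(X)=|x|^2-\frac{N}{2-\alpha}y^2+\Big(\frac{N}{2-\alpha}+1\Big)y^\alpha .
\]
A direct computation gives
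\[
L_\alpha b_n=0,\qquad L_\alpha(x_1b_{n+2})=0,\qquad b_N\ge|X|^2\ \mbox{ for }0\le y\le1 .
\]
Moreover $\partial b_N/\partial\nu^\alpha=-\kappa_N$, where $\kappa_N=\alpha\big(\frac N{2-\alpha}+1\big)$.

\begin{lemma}\label{dir}
Let $h$ be bounded and continuous in $\BB_r^+\cup B_r$, with $L_\alpha h=0$ in $\BB_r^+$ and $h=0$ on $B_r$. Then
\[
|\nabla_xh|\le Cy^\alpha r^{-n-3-\alpha}\int_{\BB_r^+}y|h|\quad\mbox{in }\BB_{r/2}^+ .
\]
\end{lemma}

\begin{proof}
Take $r=1$, and let $m$ be the integral on the right. The odd extension of $h$ is a local weak solution, so $|\nabla_xh|\le Cm$ in $\BB_{3/4}$ by \eqref{loc}. Each $\partial_{x_j}h$ is again a solution vanishing on $\{y=0\}$. For $z\in B_{1/2}$, comparison gives $|\partial_{x_j}h|\le Cm\,b_n(X-z)$ in $\BB^+_{1/4}(z)$. Evaluating at $x=z$ proves the claim for $y<1/4$. For $y\ge1/4$ it is already contained in \eqref{loc}.
\end{proof}

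From now on $w$ is a solution satisfying \eqref{hyp}. A formula of Carleman's type turns the one-sided bound into a two-sided one.

\begin{lemma}\label{car}
$\TT(w;r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Apply Green's formula in $\BB_r^+\setminus\BB_1^+$ to $w$ and the $L_\alpha$-harmonic function $y^\alpha(|X|^{-n-\alpha}-r^{-n-\alpha})$. This is justified because $y|\nabla w|\to0$ locally uniformly as $y\to0$, by continuity and interior gradient estimates. We find that
\[
S(w;r):=\frac{n+\alpha}{r^{n+\alpha+1}}\int_{\{|X|=r,\,y>0\}}yw\,dS
+\alpha\int_{1<|x|<r}u\,\big(|x|^{-n-\alpha}-r^{-n-\alpha}\big)dx
\]
stays bounded as $r\to\infty$. By \eqref{hyp} and dyadic summation, $\int_R^{2R}S(w_-;r)\,dr=o(R^2)$. Since $|w|=w+2w_-$, the same holds for $S(|w|;r)$. Therefore
\[
\int_{\BB_{2R}^+\setminus\BB_R^+}y|w|=o(R^{n+3+\alpha}),\qquad
\int_{1<|x|<R/2}|u|=o(R^{n+1+\alpha}),
\]
and another dyadic summation proves the lemma.
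\end{proof}

Set $V(X)=w(X)-w(\bar X)$ and $v=V(\cdot,0)$. The Neumann data of $V$ is
\[
\sigma(x)=x_1\big(|u(x)|^p+|u(\bar x)|^p\big),
\]
and $\sigma\ge2^{-p}x_1|v|^p$ for $x_1>0$.

\begin{lemma}\label{odd}
For $x_1>0$,
\begin{equation}\label{rep}
v(x)\ge\int_{z_1>0}\big(\Phi(x-z)-\Phi(x-\bar z)\big)\sigma(z)\,dz\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $Z=V_-\chi_{\{x_1>0\}}$, extended evenly in $y$, is a subsolution of $\operatorname{div}(|y|^{1-\alpha}\nabla Z)=0$. By \eqref{loc} and Lemma \ref{car}, $\sup_{\BB_{2r}}Z=o(r^{1+\alpha})$. Let $h$ solve this equation in $\BB_{2r}$ with boundary values $Z(X)-Z(\bar X)$. Then $h$ is odd in $x_1$, and $Z\le h$ for $x_1>0$. The gradient bound in \eqref{loc} gives
\[
Z\le\varepsilon r^\alpha x_1\quad\mbox{in }Q_r:=\BB_r^+\cap\{x_1>0\},
\]
where $\varepsilon=\varepsilon(r)\to0$ as $r\to\infty$. Consider
\[
W=V+\varepsilon r^\alpha x_1b_{n+2}(X/r)+2(\kappa_{n+2}\varepsilon)^{1/p}.
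\]
It is nonnegative on $\partial Q_r\cap\{y>0\}$. At points of the flat boundary where $W<0$ we have $|v|^p>2^p\kappa_{n+2}\varepsilon$, so
\[
\dn W=\sigma-\kappa_{n+2}\varepsilon x_1\ge0 .
\]
Hence $W\ge0$ in $Q_r$. Letting $r\to\infty$ gives $V\ge0$ for $x_1>0$.

The potential $I(\sigma\chi_{B_r})$ vanishes on $\{x_1=0\}$ and tends to zero at infinity. The maximum principle in large quarter balls now gives $V\ge I(\sigma\chi_{B_r})$ for $x_1>0$. Let $r\to\infty$.
\end{proof}

For $p>1$ we write $\theta=\frac{1+\alpha}{p-1}$.

\begin{lemma}\label{int}
If $0<p\le1$, then $u\equiv0$. If $p>1$, then
\begin{align}
\int_{B_r(\zeta)}x_1^2|u|^p&\le Cr^{n+1-\alpha-\theta}&&\mbox{for }\zeta\in\Pi,\ r>0,\label{int1}\\
\int_{B_1(\zeta)}|u|^p&\le C\zeta_1^{-p/(p-1)}&&\mbox{for }\zeta_1\ge2 .\label{int2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\zeta\in\Pi$, let $E=B_r(\zeta)\cap\{x_1>0\}$, and put
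\[
j=r^{\alpha-n-1}\int_Ex_1\sigma=r^{\alpha-n-1}\int_{B_r(\zeta)}x_1^2|u|^p .
\]
Since $|x-\bar z|^2=|x-z|^2+4x_1z_1$, the kernel in \eqref{rep} is at least $cx_1z_1r^{\alpha-n-2}$ on $E\times E$. Thus $v\ge cjx_1/r$ in $E$. Inserting this in $\sigma\ge2^{-p}x_1v^p$ yields
\[
j\ge cr^{1+\alpha}j^p .
\]
For $p>1$ this is \eqref{int1}. For $p=1$ it forces $j=0$ when $r$ is large. If $p<1$ and $u\not\equiv0$, take $\zeta=0$. Then $v(e_1)\ge cr^{\frac{1+\alpha}{1-p}-1}$ for all large $r$, which is impossible.

If $\zeta_1\ge2$, the kernel is at least $c$ on $B_1(\zeta)\times B_1(\zeta)$. The same argument with $j=\int_{B_1(\zeta)}\sigma$ gives $j\ge c\zeta_1j^p$, and \eqref{int2} follows.
\end{proof}

Suppose now, for a contradiction, that $p>1$ and $u\not\equiv0$. The bound \eqref{int1} degenerates on $\Pi$. The next lemma supplies control there.

\begin{lemma}\label{res}
Let $A=2^{n+3}$. There are solutions $w_k$ satisfying \eqref{hyp}, with traces $u_k$, numbers $M_k\to\infty$, and points $\xi^k\in[0,1]e_1$ such that $u_k(\xi^k)\ge1$ and
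\begin{equation}\label{slab}
|u_k|\le A^\theta\ \mbox{ in }B_{M_k}\cap\{|x_1|<1/A\},\qquad \TT(w_k;M_k)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $N(x)=\min\{|u(x)|^{1/\theta},|x_1|^{-1}\}$ is continuous and not identically zero. For large $k$, let $x^k$ maximize $N(x)(1-|x|/k)^{n+3}$ in $B_k$. Set $d_k=k-|x^k|$ and $\Lambda_k=1/N(x^k)$. With a constant $C_u$ depending on $u$,
\[
\Lambda_k\le C_u(d_k/k)^{n+3},\qquad N\le A/\Lambda_k\ \mbox{ in }B_{d_k/2}(x^k).
\]
In particular $M_k:=d_k/(4\Lambda_k)\to\infty$. The projection $z^k$ of $x^k$ onto $\Pi$ satisfies $|x^k-z^k|\le\Lambda_k$. Hence $B_{d_k/4}(z^k)\subset B_{d_k/2}(x^k)\subset B_k$ for large $k$. Define
\[
w_k(X)=\Lambda_k^\theta\,w(z^k+\Lambda_kX).
\]
This solves \eqref{mai}, and it satisfies \eqref{hyp} by Lemma \ref{car}. In $B_{M_k}$ we have $\min\{|u_k|^{1/\theta},|x_1|^{-1}\}\le A$, which is the first part of \eqref{slab}. The second part follows from Lemma \ref{car}, because
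\[
\TT(w_k;M_k)\le C\Lambda_k^{\theta+1+\alpha}(k/d_k)^{n+3+\alpha}\,\TT(w;k)\le C_u'\,\TT(w;k).
\]

The point $\xi^k=(x^k-z^k)/\Lambda_k$ lies in $[-1,1]e_1$, and $|u_k(\xi^k)|\ge1$. Applying \eqref{sym} if necessary, we may assume $u_k(\xi^k)\ge1$. If $\xi^k_1<0$, Lemma \ref{odd} allows us to replace $\xi^k$ by $-\xi^k$.
\end{proof}

Put $f_k=x_1|u_k|^p$ and $\delta=\min\{2\theta/3,1/2\}$.

\begin{lemma}\label{dec}
Let $R\ge1$. For all sufficiently large $k$, depending on $R$,
\begin{equation}\label{mass}
\int_{B_t(\zeta)}|f_k|\le C\min\{t^{n+1},t^{n+1-\alpha-\delta}\}\quad\mbox{for }\zeta\in\Pi\cap B_R,\ 0<t\le2R,
\end{equation}
and $H_k=u_k-I(f_k\chi_{B_R})$ satisfies
\begin{equation}\label{har}
|H_k|+R|\nabla H_k|\le CR^{1-\delta}\quad\mbox{in }B_{R/2}.
\end{equation}
The constant $C$ is independent of $R$ and $k$.
\end{lemma}

\begin{proof}
For $t\le1/A$, \eqref{mass} follows from \eqref{slab}. For $t\ge1$, split the ball at $|x_1|=s:=t^{-\theta/3}/A$. By \eqref{slab} and \eqref{int1}, the integral is at most
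\[
Cs^2t^{n-1}+Cs^{-1}t^{n+1-\alpha-\theta}\le Ct^{n+1-\alpha-\delta}.
\]
The range $1/A<t<1$ follows from the case $t=1$.

Next we claim that
\begin{equation}\label{mean}
\int_{B_t}|u_k|\le Ct^n\quad\mbox{for }1\le t\le M_k .
\end{equation}
For $1/A\le s\le t$, cover $B_t\cap\{s\le|x_1|<2s\}$ by $C(t/s)^{n-1}$ balls of radius $3s$ centered on $\Pi$. By \eqref{int1} and H\"older's inequality, each piece contributes at most $Cs^{n-\theta}\le Cs^n$. Summing over dyadic $s$ and using \eqref{slab} gives \eqref{mean}.

Write $w_k=\tilde w+h$, where $\tilde w$ is the Poisson extension of $u_k\chi_{B_{M_k}}$. Since $\int_{\BB^+_{M_k}}y|\tilde w|\le M_k^2\int_{B_{M_k}}|u_k|$, Lemma \ref{dir} gives
\[
|\nabla_xh|\le CR^\alpha\,\TT(w_k;M_k)\quad\mbox{in }\BB_R^+ .
\]
Integrating the kernels $P$ and $\Phi$, and using \eqref{mean} and \eqref{mass}, we also have
\begin{align*}
\int_{\BB_R^+}y^{1-\alpha}|\tilde w|&\le CR^{n+2}\int_{B_{M_k}}\frac{|u_k(z)|}{(R+|z|)^{n+\alpha}}dz\le CR^{n+2-\alpha},\\
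\int_{\BB_R^+}y^{1-\alpha}|I(f_k\chi_{B_R})|&\le CR^2\int_{B_R}|f_k|\le CR^{n+3-\alpha-\delta}.
\end{align*}

The function $\tilde H=\tilde w+h-I(f_k\chi_{B_R})$ has zero Neumann data on $B_R$. By the divergence theorem it has the mean value property
\[
H_k(x)=\int_{\R^{n+1}_+}y^{1-\alpha}\varphi(Y)\tilde H(x+Y)\,dY,\qquad x\in B_{R/2},\quad Y=(z,y).
\]
Here $\varphi\ge0$ is smooth, radial, supported in $\BB_{R/2}$ and of weighted integral one, with $|\nabla\varphi|\le CR^{\alpha-n-3}$. Differentiate in $x$, and move the derivative onto $\varphi$ in the terms containing $\tilde w$ and the potential. We obtain
\[
|\nabla H_k|\le CR^{-1}+CR^\alpha\,\TT(w_k;M_k)+CR^{-\delta}\le CR^{-\delta}
\]
for large $k$. Finally, \eqref{mean} and \eqref{mass} bound the average of $|H_k|$ over $B_{R/2}$ by $CR^{1-\delta}$. This proves \eqref{har}.
\end{proof}

We come to the moving spheres. For $\lambda>0$ and $q=(\lambda-R,q')\in\R^n$, define
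\[
\Sigma=B_R(q),\qquad D=\Sigma\cap\{x_1>0\},\qquad d(x)=R-|x-q|,
\]
\[
\tau(X)=\frac R{|X-q|},\qquad X^*=q+\tau^2(X-q),\qquad \phi^\#(X)=\tau^{n-\alpha}\phi(X^*).
\]
Thus $D$ is a spherical cap of height $\lambda$.

\begin{proposition}\label{pro}
Let $\lambda_0\ge1$. Suppose that $R$ is large depending on $\lambda_0$, and that $k$ is large depending on $R$. Then, for $0<\lambda\le\lambda_0$ and $|q'|\le R/4$,
\[
u_k\le u_k^\#+2\varepsilon d\quad\mbox{in }D,\qquad\mbox{where }\varepsilon=C\big(R^{-\delta}+\sqrt{\lambda_0/R}\,\big).
\]
\end{proposition}

\begin{proof}
We drop the index $k$. For $x\in D$ we have $x_1,d\le\lambda$ and $|x'-q'|\le\sqrt{2R\lambda}$. For large $R$ we also have
\begin{equation}\label{geo}
\frac dR\le\tau-1\le\frac{2d}R,\qquad|x^*-x|\le3d,\qquad x_1^*\ge x_1+\frac32d ,
\end{equation}
where the last inequality comes from $x_1^*-x_1\ge(\tau^2-1)(R-\lambda)$. In particular $x,x^*\in B_{R/2}$. The proof has four steps.

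\medskip
\emph{Step 1: Decomposition.} Let $G(X,z)=\Phi(X-z)-\tau(X)^{n-\alpha}\Phi(X^*-z)$. The identity
\begin{equation}\label{kel}
\frac{|X^*-z|^2}{\tau(X)^2}=|X-z|^2+\frac{(R^2-|X-q|^2)(R^2-|z-q|^2)}{R^2}
\end{equation}
shows that, for $|X-q|<R$, the kernel $G$ is nonnegative if $z\in\Sigma$ and nonpositive otherwise. Also $G(X,z^*)=-\tau(z)^{\alpha-n}G(X,z)$, and the Jacobian of $z\mapsto z^*$ is $\tau^{2n}$.

Put $F=f\chi_{B_R}$, so that $u=IF+H$ and $IF-(IF)^\#=\int G(\cdot,z)F(z)\,dz$. We reflect into $\Sigma$ only the positive sources that lie outside it. This gives
\begin{equation}\label{split}
u-u^\#=W+E+H-H^\#\quad\mbox{in }D,
\end{equation}
where
\[
W(X)=\int_\Sigma G(X,z)\rho(z)\,dz,\qquad\rho(z)=F(z)-\tau(z)^{n+\alpha}F_+(z^*),
\]
\[
E(x)=\int_{\R^n\setminus\Sigma}|G(x,z)|F_-(z)\,dz .
\]
The function $\rho$ is bounded in $\Sigma$, and $\rho\le0$ in $\Sigma\setminus D$.

\medskip
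\emph{Step 2: $|E+H-H^\#|\le\varepsilon d$ in $D$.} By \eqref{har} and \eqref{geo}, $|H-H^\#|\le CR^{-\delta}d$.

To estimate $E$, let $x\in D$, $z\notin\Sigma$ and $z_1<0$. Then $|x^*-z|\ge x_1^*\ge d$, so $|x^*-z|/\tau\ge|x-z|/8$. Since $(z_1-x_1)(x_1-q_1)\le0$,
\[
|z-q|^2-R^2\le|z-q|^2-|x-q|^2\le|x-z|^2+2\sqrt{2R\lambda}\,|x-z| .
\]
From \eqref{kel} and the mean value theorem,
\[
|G(x,z)|\le Cd\Big(R^{-1}|x-z|^{\alpha-n}+\sqrt{\lambda/R}\;|x-z|^{\alpha-n-1}\Big).
\]
Here $|x-z|\ge|\zeta-z|$ with $\zeta=(0,x')$. Dyadic summation of \eqref{mass} gives
\[
\int_{B_R}|f||\zeta-z|^{\alpha-n}dz\le CR^{1-\delta},\qquad\int_{B_R}|f||\zeta-z|^{\alpha-n-1}dz\le C .
\]
This proves Step 2 and fixes the constant in $\varepsilon$.

\medskip
\emph{Step 3: A nonlinear inequality.} Let $\mu=\sup_D(u-u^\#)_+/d$, which is finite because $u\in C^1$. We claim that
\begin{equation}\label{boot}
\mu\le\varepsilon+C\lambda^{p+\alpha}(\mu+\varepsilon)^p .
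\end{equation}

For large $R$, \eqref{geo} gives $\tau^{n+\alpha-p(n-\alpha)}x_1^*\ge x_1+d$ in $D$. Hence
\begin{align*}
\rho&\le x_1|u|^p-(x_1+d)|u^\#|^p\\
&\le C\lambda\big(|u^\#|^{p-1}|u-u^\#|+|u-u^\#|^p\big)-d|u^\#|^p\\
&\le C\lambda^pd^{1-p}|u-u^\#|^p\qquad\mbox{in }D,
\end{align*}
by Young's inequality and $d\le\lambda$. The signs of $u$ and $u^\#$ play no role here. On $D\cap\{W>0\}$, \eqref{split} and Step 2 give $-\varepsilon d\le u-u^\#\le\mu d$. Therefore
\begin{equation}\label{rho}
\rho\le\rho_1:=C\lambda^p(\mu+\varepsilon)^p\,d\,\chi_D\quad\mbox{on }\Sigma\cap\{W>0\}.
\end{equation}

Let $W_1=\int_\Sigma G(\cdot,z)\rho_1(z)\,dz\ge0$. Both $W$ and $W_1$ are $L_\alpha$-harmonic in $\BB_R^+(q)$ and vanish on its spherical boundary. Their Neumann data on $\Sigma$ are $\rho$ and $\rho_1$. Where $W_1-W<0$ we have $W>0$, so \eqref{rho} and the maximum principle yield $W\le W_1$.

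It remains to estimate $W_1$. For $x,z\in\Sigma$, \eqref{kel} gives
\[
G(x,z)\le C\min\big\{|x-z|^{\alpha-n},\ d(x)d(z)|x-z|^{\alpha-n-2}\big\}.
\]
It follows that $G(x,z)d(z)\le Cd(x)|x-z|^{\alpha-n}$: use the first bound if $d(z)\le2d(x)$, and otherwise use the second together with $d(z)\le2|x-z|$. Since $D\subset\{0<z_1<\lambda\}$, for $x\in D$ we get
\begin{align*}
\frac1{d(x)}\int_DG(x,z)d(z)\,dz&\le C\int_{B_\lambda(x)}|x-z|^{\alpha-n}dz+C\lambda^2\int_{D\setminus B_\lambda(x)}|x-z|^{\alpha-n-2}dz\\
&\le C\lambda^\alpha .
\end{align*}
Together with \eqref{split} and Step 2, this proves \eqref{boot}.

\medskip
\emph{Step 4: Moving the sphere.} Fix $R$, $k$ and $q'$, and let $\lambda$ vary. The functions $(x^*-x)/d$ and $(\tau^{n-\alpha}-1)/d$ are smooth up to $\partial\Sigma$, and $u\in C^1$. Hence $(u-u^\#)/d$ extends continuously to the compact set of pairs $(\lambda,x)$ with $0\le\lambda\le\lambda_0$, $x\in\bar\Sigma$ and $x_1\ge0$. The closed caps vary continuously with $\lambda$. So $\mu$ is a bounded continuous function of $\lambda\in(0,\lambda_0]$.

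By \eqref{boot}, $\mu<2\varepsilon$ for small $\lambda$. If $\mu=2\varepsilon$ for some $\lambda\le\lambda_0$, then $1\le C\lambda_0^{p+\alpha}\varepsilon^{p-1}$. This is false for large $R$, because $p>1$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We assume only \eqref{hyp}, and continue with the case $p>1$, $u\not\equiv0$.

Fix $\ell\ge2$, set $\lambda_0=\ell+8$, and let $R$ be large. Take $x\in B_3$ with $x_1>0$, and $\hat x$ with $|\hat x-x-\ell e_1|\le R^{-1/2}$. The unit vector $\omega=(\hat x-x)/|\hat x-x|$ satisfies $|\omega'|\le R^{-1/2}$ and $\omega_1\ge1-1/R$. Choose $t>0$ with $t(t+|\hat x-x|)=R^2$, and put $q=x-t\omega$. Then $R-\ell-1\le t<R$. For the sphere $\partial B_R(q)$ we have $x\in D$ and $x^*=\hat x$, and
\[
0<\lambda=x_1+(R-t)+t(1-\omega_1)\le\lambda_0,\qquad|q'|\le3+\sqrt R\le R/4 .
\]
Fix $R=R(\ell)$ so large that Proposition \ref{pro} applies, $\tau^{n-\alpha}\le2$ in $D$, and $2\varepsilon\lambda_0\le1/4$. For all large $k$, depending on $\ell$, and all such $x$ and $\hat x$, we obtain
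\begin{equation}\label{cone}
u_k(x)\le2|u_k(\hat x)|+\tfrac14 .
\end{equation}

First take $\ell=2$ and average \eqref{cone} over $\hat x$. By \eqref{int2}, $u_k\le C$ in $B_3\cap\{x_1>0\}$. This argument did not involve $\xi^k$, and \eqref{slab} is invariant under \eqref{sym}. So we also have $u_k\ge-C$ in $B_3\cap\{x_1<0\}$. By Lemma \ref{odd},
\[
-C\le u_k(\bar x)\le u_k(x)\le C\quad\mbox{for }x\in B_3,\ x_1>0 .
\]
Thus $f_k$ is bounded in $L^\infty(B_3)$. By Lemma \ref{dec} with $R=8$, $f_k$ is bounded in $L^1(B_8)$ and $\nabla H_k$ is bounded in $B_4$. Hence the functions $u_k=I(f_k\chi_{B_8})+H_k$ are equicontinuous in $B_2$. There is therefore $s\in(0,1)$, independent of $k$, such that $u_k\ge1/2$ in $B_s(\xi^k)$.

Now take any $\ell\ge2$, and use \eqref{cone} with $\hat x=x+\ell e_1$. For large $k$ we get $|u_k|\ge1/8$ on at least half of $B_s(\xi^k+\ell e_1)$. Then \eqref{int2} gives $s^n\le C\ell^{-p/(p-1)}$, which is false for large $\ell$.

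This contradiction and Lemma \ref{int} show that $u\equiv0$ for every $p>0$. By Lemmas \ref{dir} and \ref{car}, $\nabla_xw\equiv0$. So $w$ is a multiple of $y^\alpha$, and the boundary condition gives $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{CS}, the Poisson extension $w$ of $u$ solves \eqref{mai} after a dilation that removes the normalizing constant. Since
\[
\int_{\BB_r^+}yP(X-z)\,dX\le Cr^{n+2+\alpha}(r+|z|)^{-n-\alpha},
\]
we have
\[
\TT(w;r)\le Cr^{-1}\int_{\R^n}|u(z)|(r+|z|)^{-n-\alpha}dz\to0 .
\]
Thus \eqref{hyp} holds, and $w\equiv0$.
\end{proof}

\section{A priori estimates}

We combine the blow-up method of \cite{GS}, as carried out in \cite[Section 3]{CZ}, with Theorem \ref{th1}. We also need the following results of \cite{BCDS}, which are the only reason for the restriction $\alpha\ge1$.

\begin{lemma}\label{known}
Let $1\le\alpha<2$ and $1<p<\frac{n+\alpha}{n-\alpha}$. Let $\mathcal H$ be $\R^n$ or a half space. There is no positive bounded solution of $L_\alpha V=0$ in $\mathcal H\times(0,\infty)$ with $\partial V/\partial\nu^\alpha=V^p$ on $\mathcal H$ and $V=0$ on $\partial\mathcal H\times(0,\infty)$.
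\end{lemma}

\begin{proof}[Proof of Theorem \ref{th2}]
We absorb the normalizing constant of the extension into $a$. Suppose that there are solutions $u_j$, with extensions $w_j$, such that
\[
M_j=\|u_j\|_\infty=\|w_j\|_\infty=|u_j(x^j)|\to\infty,\qquad x^j\to x^0\in\bar\Omega .
\]
Define $\lambda_j>0$ by $\lambda_j^\alpha(|a(x^j)|+\lambda_j)M_j^{p-1}=1$, so that $\lambda_j\to0$. The functions $V_j(X)=w_j(x^j+\lambda_jX)/M_j$ satisfy $|V_j|\le1=|V_j(0)|$ and
\[
\dn{V_j}=a_j(x)\,\frac{g(M_jV_j)}{M_j^p},\qquad a_j(x)=\frac{a(x^j+\lambda_jx)}{|a(x^j)|+\lambda_j}.
\]
Along a subsequence $a_j(0)\to s\in[-1,1]$. Then, locally uniformly,
\[
a_j(x)\to a_\infty(x)=s+(1-|s|)\nabla a(x^0)\cdot x .
\]

The Neumann data are locally uniformly bounded. The estimates of \cite{FKS} therefore give uniform local H\"older and energy bounds for $V_j$; at the lateral boundary one flattens $\partial\Omega$ and reflects oddly. A subsequence converges to a solution $V$ in $\mathcal H\times(0,\infty)$, with $\mathcal H$ as in Lemma \ref{known}. It vanishes on the lateral boundary, and
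\[
\dn V=a_\infty(x)|V|^p\ \mbox{ on }\mathcal H,\qquad|V|\le1=|V(0)| .
\]

\emph{Case 1: $|s|<1$.} Then $a(x^j)\to0$, so $x^0\in\Gamma\subset\Omega$. Hence $\mathcal H=\R^n$, and $a_\infty$ is affine and nonconstant. After a rigid motion and a dilation, $V$ contradicts Theorem \ref{th1}.

\emph{Case 2: $|s|=1$.} Replacing $V$ by $-V$ if necessary, we have $a_\infty=1$. Consider
\[
W=V+b_n(X/r)+(\kappa_nr^{-\alpha})^{1/p}
\]
in $\BB_r^+\cap(\mathcal H\times(0,\infty))$. It is nonnegative on the boundary in $\{y>0\}$. On $\{y=0,\ W<0\}$ its Neumann data is $|V|^p-\kappa_nr^{-\alpha}\ge0$. Testing with $W_-$ gives $W\ge0$, and letting $r\to\infty$ gives $V\ge0$. By the strong maximum principle $V>0$, which contradicts Lemma \ref{known}.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We again assume $n\ge3$. We follow Section 2 with $\alpha=2$ and $\theta=3/(p-1)$, working in $\R^n$ with the Newtonian kernel $\Phi$. The growth condition entered the proof that $u\equiv0$ only through Lemma \ref{odd} and the estimate \eqref{har}. We show that both now hold without it.

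\begin{proof}[Proof of Theorem \ref{th3}]
Let $v(x)=u(x)-u(\bar x)$ and $Z=v_-\chi_{\{x_1>0\}}$. The function $Z$ is subharmonic in $\R^n$. By Kato's inequality, $\Delta Z\ge2^{-p}x_1Z^p$ in $\{x_1>0\}$.

We use the Keller--Osserman estimate \cite{K,O}: a continuous $Z\ge0$ with $\Delta Z\ge mZ^p$ in $B_r(x)$, where $m>0$, satisfies $Z(x)\le C(mr^2)^{-1/(p-1)}$. With $r=x_1/2$ it gives $Z\le Cx_1^{-\theta}$. For $\gamma=1/(2\theta)$, the local maximum principle for subharmonic functions yields
\[
\sup_{B_r}Z\le C\Big(r^{-n}\int_{B_{2r}}Z^\gamma\Big)^{1/\gamma}\le Cr^{-\theta}.
\]
Letting $r\to\infty$, we obtain $v\ge0$ in $\{x_1>0\}$. Since $-\Delta v=\sigma$, the maximum principle gives \eqref{rep}. Lemma \ref{int} follows as before.

Suppose that $u\not\equiv0$. The proof of Lemma \ref{res} gives solutions $u_k$ with all the stated properties, the conditions involving $\TT$ being omitted. The proofs of \eqref{mass} and \eqref{mean} remain valid for $\alpha=2$. The function $H_k=u_k-I(f_k\chi_{B_R})$ is now harmonic in $B_R$, and
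\[
R^{-n}\int_{B_R}|H_k|\le C+CR^{2-n}\int_{B_R}|f_k|\le CR^{1-\delta}.
\]
So \eqref{har} follows from the interior estimates for harmonic functions.

In Proposition \ref{pro}, $G$ is now the Green function of $\Sigma$. Thus $-\Delta(W_1-W)=\rho_1-\rho$ in $\Sigma$, with zero boundary values, and \eqref{rho} again gives $W\le W_1$. All the kernel estimates in that proof hold for $\alpha=2$. Hence \eqref{cone} holds, and the argument following it gives a contradiction.
\end{proof}

\end{document}
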